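\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Independent set reconfiguration is hard\\to approximate at treewidth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any maximum independent set can be turned into any other if enough tokens may be lifted off the graph along the way. The least number that suffices is the \emph{barrier} between the two sets. Barrier one means that token sliding, or equivalently token jumping, connects them. On graphs of bounded treewidth the barrier is $O(\log n)$, and we determine how well it can be approximated. For every fixed $b$, it is PSPACE-hard at treewidth three to distinguish barrier one from barrier greater than $b$. We also give an algorithm that matches our reduction. For each fixed treewidth at least three, and assuming the Exponential Time Hypothesis, a $b$-approximation takes time $2^{n^{\Theta(1/b)}}$, and the best polynomial-time factor is $\Theta(\log n/\log\log n)$.

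\smallskip
\noindent\textbf{Keywords.} Independent sets, combinatorial reconfiguration, treewidth, hardness of approximation, subexponential algorithms.
\end{abstract}

\section{Introduction}

Put two tokens on opposite corners of a square. Neither can move to an empty corner without landing next to the other. If we may lift tokens off the graph for a while, the obstacle disappears: lift both and put them on the other two corners. How many tokens must be lifted in a larger graph?

The \emph{deficiency} of an independent set $S$ in a graph $G$ is $\alpha(G)-|S|$. Transform one independent set $I$ into another, $J$, by adding or removing one vertex at a time and staying independent. The \emph{barrier} $\beta(I,J)$ is the least possible value of the largest deficiency along the way. For distinct maximum independent sets, $\beta(I,J)=1$ holds exactly when token jumping connects them, and every such jump is a slide along an edge.

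Abbas, Hamieh, Mouawad, and Slim~\cite{abbas} proved that deciding this is NP-hard at treewidth four and asked about smaller widths. Token jumping has since been shown to be polynomial at treewidth two and PSPACE-complete at treewidth three~\cite{threshold}. Hardness for one token at a time leaves open whether a few spare moves make the problem easy. At bounded pathwidth they do, because barriers between maximum independent sets are then bounded by a constant~\cite{deberg}. At treewidth $w$ they are $O(w\log n)$~\cite{deberg,hoang}. We show that no constant allowance helps, already at the first hard width.

\begin{theorem}\label{thm:hard}
Fix $b\ge1$. Given a graph of treewidth at most three and two maximum independent sets $I,J$, it is PSPACE-hard to distinguish $\beta(I,J)=1$ from $\beta(I,J)>b$.
\end{theorem}

Thus every rule that permits slides and moves or removes a bounded number of tokens at once is PSPACE-hard at treewidth three. The case $b=1$ recovers the hardness result of~\cite{threshold}, which we do not use. At treewidth two the barrier can be computed exactly, by the algorithm of~\cite{threshold} and the equivalence of jumping with addition and removal~\cite{kaminski}.

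The size of our reduction grows exponentially with $b$. The next theorem shows that it has to.

\begin{theorem}\label{thm:alg}
Given an $n$-vertex graph, a tree decomposition of width $w\ge1$, independent sets $I,J$, and an integer $d\ge1$, we can compute in time $2^{O(wn^{1/d})}n^{O(1)}$ an integer $\gamma$ with
\[
\gamma\le\beta(I,J)\le d(\gamma+4w+5).
\]
\end{theorem}

A \emph{$b$-approximation} returns a number between $\beta$ and $b\beta$. The Exponential Time Hypothesis (ETH) says that 3-SAT with $N$ variables needs time $2^{\Omega(N)}$~\cite{eth}.

\begin{theorem}\label{thm:tight}
Fix $w\ge3$ and assume ETH. On graphs of treewidth at most $w$, the time needed for a $b$-approximation of the barrier is $2^{n^{\Theta(1/b)}}$ for all sufficiently large constants $b$. The best factor achievable in polynomial time is $\Theta(\log n/\log\log n)$. The lower bounds hold for maximum independent sets and the upper bounds for all independent sets.
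\end{theorem}

\paragraph{Idea of the proof.}
We build a graph that acts as a switch with two positions. It can be thrown by slides if a given instance of a PSPACE-complete problem is positive, and it is stuck otherwise. We then guard every edge of the switch by smaller copies of the switch. In a positive instance the copies are thrown as needed. In a negative instance, cheating at the outer level requires cheating in a copy while a token is already lifted. Each level of nesting raises the barrier by one.

Why is an ordinary hardness proof not enough for this? With spare tokens, one can put a copy into a state that no legal sequence reaches and leave it there at no cost. The switch must therefore be stuck from \emph{every} maximum independent set, not only from the intended one. Our switch contains a clock, followed by many counters that could be out of step with it. A chain of gears forces the clock through its entire range whenever the switch is thrown. Each counter has just enough room for that motion, so all of them must have been in step from the start.

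The algorithm cuts the graph into about $n^{1/d}$ pieces and searches all placements on the cuts. It keeps one good state of each piece for each placement on its boundary. To change between these states it empties that boundary and recurses.

\paragraph{Related work.}
Wrochna~\cite{wrochna} proved PSPACE-completeness at bounded bandwidth. For token sliding with sets that need not be maximum, hardness starts at treewidth two~\cite{threshold,mobile}. Ito et al.~\cite{ito} introduced approximate reconfiguration, and PSPACE-hardness of approximation on general graphs follows from~\cite{pcrp,rih}. Hoang, Ohsaka, Saito, and Tamura~\cite{hoang} gave approximation schemes at bounded treewidth for the size of the smallest set in a sequence, with additive error $O(w\log n)$ in polynomial time. Under ETH, Theorem~\ref{thm:tight} shows that this error is optimal up to a factor $\log\log n$ for each fixed $w\ge3$.

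Several of our tools come from earlier work. From~\cite{abbas} we take the clock that counts turns, the shared edge that permits checks, the tests on intervals, and the triangle that forbids three tokens. Checking a word while crossing between two writing zones follows~\cite{mobile}, and our counter resembles the interlock there. Recursive substitution on edges was used for Sparsest Cut at bounded treewidth in~\cite{gtw}. The trade-off between time and accuracy resembles the one for Unique Games~\cite{abs}.

\section{Preliminaries}

\paragraph{Networks.}
It is convenient to design the switch in a slightly richer model. Section~\ref{sec:amplify} converts it to a graph.

A \emph{network} is a finite set of \emph{bits} with a multiset of \emph{constraints}. An assignment turns each bit on or off. An AND constraint has two or three bits and is violated when all are on. An OR constraint has three bits and is violated when at least one is on. An AND constraint on two bits is an \emph{edge}. The \emph{score} is the number of bits that are on minus the number of violated constraints. A \emph{ground state} has maximum score. A \emph{move} flips one bit and leads from a ground state to a ground state. Exactly one constraint changes status in a move.

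A \emph{hard} constraint is an AND constraint taken twice. No ground state violates one, since turning off one of its bits would raise the score. To \emph{slide} from $x$ to $y$ along an edge, turn $y$ on and then $x$ off. In a tree decomposition of a network, each constraint must lie in a bag.

\paragraph{Pipes and turns.}
Consider a network with two distinguished bits, its \emph{tail} $u$ and \emph{head} $v$. Their values, in this order, form the \emph{trace}. Leave $u$ and $v$ out when counting the bits that are on. The network is a \emph{pipe} if the best score for a given trace is $c-uv$, for some constant $c$. Assignments that attain it are \emph{optimal}. A single edge is a pipe. The definition gives the following.

\begin{observation}\label{obs:sub}
Replace an edge of a network by a pipe. The new ground states are the assignments that are optimal on the pipe and restrict to old ground states. Replacing an edge of a pipe by a pipe gives a pipe.
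\end{observation}

The steps of the cycle
\[
10\longrightarrow11\longrightarrow01\longrightarrow00\longrightarrow10
\]
are \emph{forward} steps of the trace. A pipe makes a \emph{forward turn} if its trace runs once round this cycle while single flips keep its assignment optimal. The reverse is a \emph{backward turn}. An optimal assignment for trace $10$ remains optimal when the tail is turned off.

A \emph{lane} is a path $v_0\ldots v_{2k+1}$ of edges, with tail $v_0$ and head $v_{2k+1}$. It is a pipe. \emph{At rest}, its bits of even index are on. It makes a forward turn if we flip $v_{2k+1},\ldots,v_0$ in this order, twice. Each edge $v_{2i}v_{2i+1}$ then makes one forward turn. We put pipes \emph{in series} by substituting them for these edges.

\paragraph{Switches.}
A \emph{network switch} is a network with two bits $p,q$, a start ground state in which $p$ is off, and a goal ground state in which $q$ is off. It is \emph{open} if moves connect the start to the goal. It is \emph{closed} if no ground state with $p$ off is connected to a ground state with $q$ off.

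For a digraph $H$, an \emph{$H$-word} is a sequence of vertices of $H$, called letters, in which consecutive letters form arcs. Wrochna~\cite{wrochna} proved that for some fixed $H$ the following problem is PSPACE-complete: given two $H$-words of equal length, can one be changed into the other, one letter at a time, through $H$-words? Sections~\ref{sec:core}--\ref{sec:width} prove the next lemma.

\begin{lemma}\label{lem:base}
From an instance of this problem we can construct in polynomial time a network switch that is open if the instance is positive and closed otherwise. It comes with a tree decomposition of width at most three in which $p,q$ share a bag.
\end{lemma}

\section{Core gadgets}\label{sec:core}

\subsection{Counters}

Fix a \emph{capacity} $C\ge0$ and put $N=2C+2$. Take bits $x_0,\ldots,x_N$, $a_0,\ldots,a_{N-1}$, and $y_1,\ldots,y_N$. For $1\le j\le N$, add the edge $x_{j-1}x_j$, the hard edge $x_jy_j$, and the triangle of edges on $a_{j-1},y_j,a_j$. For $j=N$ omit $a_N$. Let $h$ be the number of maximal runs of on bits in $x_1,\ldots,x_N$.

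An \emph{upper counter} has tail $x_0$, head $a_0$, and \emph{reading} $h-1$. A \emph{lower counter} has tail $a_0$, head $x_0$, and reading $C+1-h$. An unqualified counter is an upper counter.

We may attach an outside bit, called a \emph{hub}, with a threshold $c\in[0,C]$. Join it by hard edges to all $x_j$ with $j>2c+2$ in an upper counter, or with $j>2(C+1-c)$ in a lower counter. The hub \emph{tests} that the reading is at most $c$ or at least $c$, respectively. These hard edges are \emph{guards}. We call a gadget or network \emph{relaxed} when its guards are deleted.

\begin{lemma}\label{lem:counter}
A relaxed counter has the following properties, the last two of which take the guards into account.
\begin{enumerate}
\item It is a pipe, and its reading lies in $[-1,C+1]$.
\item For each reading $i\in[0,C]$ it has an optimal \emph{rest state} with trace $10$. For $i<C$, a forward turn leads from rest state $i$ to rest state $i+1$. From each rest state it can follow the traces $10,00,01$ and keep its reading.
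\item If the hub is on and no guard is violated, the reading passes the test.
\item The hub may be on during the motions in item~2 if their initial and final readings pass the test.
\end{enumerate}
\end{lemma}
\begin{proof}
Turning off an end of a violated edge does not lower the score. We may therefore compute best scores without violating edges. The bits of index greater than $j$ contribute at best $N-j-a_jx_j$. This is clear for $j=N-1$. For the step from $j$ to $j-1$, the quantity $a_j+y_j+x_j-a_jx_j$ is at most one. It can be made one unless $a_{j-1}$ and $x_{j-1}$ are both on, in which case it is zero. This proves that the counter is a pipe. The bound $0\le h\le C+1$ gives the range of readings. Item~3 holds because $2h$ consecutive bits have at most $h$ runs.

For $0\le m\le N$ define $Z_m$ as follows. For $1\le j\le N$, turn on $x_j$ if $j\le m$ and $j\equiv m\pmod2$, and turn on $y_j$ otherwise. Then $h=\lceil m/2\rceil$. We reach $Z_{m+1}$ in three rounds.
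\begin{enumerate}
\item Slide from $y_j$ to $a_{j-1}$ for $j=m+1,m-1,\ldots$ with $j\ge1$.
\item Slide from $x_j$ to $x_{j+1}$ for $j=m,m-2,\ldots$ with $j\ge0$, in this order.
\item Slide from $a_j$ to $y_j$ for $j=m,m-2,\ldots$ with $j\ge1$.
\end{enumerate}
For even $m$, start with $x_0$ on and $a_0$ off. The pair $(x_0,a_0)$ then runs through $10,11,01$. For odd $m$, keep both off. In each slide the source is the only neighbor of the destination that is on, so the assignment stays optimal.

Use $Z_2,Z_4,\ldots,Z_N$ as the rest states of an upper counter, and $Z_{N-1},\ldots,Z_3,Z_1$ as those of a lower counter. Passing between $Z_{2h-1}$ and $Z_{2h}$ gives the last assertion of item~2. Passing among $Z_1,\ldots,Z_{2h}$ uses no $x_j$ with $j>2h$, which gives item~4.
\end{proof}

\subsection{Splits}

A \emph{split} with tail $u$ and head $v$ has a triangle of edges on new bits $s_0,s_1,s_2$, and edges $us_1$, $us_2$, $s_0v$. The triangle contributes one unless both $u$ and $v$ are on, so the split is a pipe. At rest, $u$ and $s_0$ are on. We call $us_1$ and $us_2$ the first and second \emph{branches} and substitute pipes for them.

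For $i=1,2$, the path $u\,s_i\,s_0\,v$ is a lane. The split can thus make a turn \emph{through} either branch. The head of the other branch stays off, and its interior does not change. A forward turn through one branch followed by a backward turn through the other is a \emph{transfer}.

\subsection{Doublers}

A \emph{junction} on three bits consists of one AND and one OR constraint on them. If $k$ of the bits are on, it has $\lceil k/2\rceil$ violated constraints.

A \emph{doubler} has head $e_0$ and tail $f_0$. It consists of the paths $e_0e_1e_2$, $f_0f_1f_2$, and $z_0z_1z_2z_3z_4$, an \emph{inner edge} with tail $u'$ and head $v'$, and junctions $J_1=\{e_2,z_4,v'\}$ and $J_2=\{f_2,z_0,u'\}$. Add hard constraints on
\[
\{e_0,e_1,z_2\},\quad\{e_1,e_2,z_3\},\quad
\{f_0,f_1,z_1\},\quad\{f_1,f_2,z_0\},\quad
\{z_2,z_3,e_1\},\quad\{z_3,z_4,e_2\}.
\]
Call the traces $10$ and $01$ \emph{odd}.

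\begin{lemma}\label{lem:doubler}
A doubler is a pipe with the following properties.
\begin{enumerate}
\item Consider single flips between optimal assignments, starting and ending with odd traces. The inner trace also starts and ends odd, and its net number of forward steps is twice that of the outer trace.
\item For each odd trace there is a rest state with inner trace $10$. Two forward steps lead from either rest state to the other while the inner edge makes one forward turn.
\end{enumerate}
\end{lemma}
\begin{proof}
Ignore the hard constraints at first. Call the nine edges and two junctions \emph{cells}. An edge is \emph{balanced} if one of its bits is on, and a junction if an even number are on. Let $\nu$ count the unbalanced cells. Each bit other than $e_0,f_0$ lies in exactly two cells. Sharing its value between them shows that the score is $(9-\nu-e_0-f_0)/2$, and that $\nu\equiv e_0+f_0+1\pmod 2$. The best score is therefore $4-e_0f_0$. The assignments described below attain it and satisfy the hard constraints.

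With an odd trace, every cell is balanced and only $e_0$ or $f_0$ can flip. Suppose now that $e_0=f_0=c$. Exactly one cell is unbalanced, and we call it the \emph{walker}. A flip takes the walker from one cell of the flipped bit to the other. The cells form a cycle
\[
J_1,\ u'v',\ J_2,\ z_0z_1,\ \ldots,\ z_3z_4
\]
with the $e$-path hanging from $J_1$ and the $f$-path from $J_2$. Each position of the walker allows two assignments. They differ on the seven bits of the cycle, and one trip round the cycle exchanges them. When the walker is off the $z$-path, write $z$ for the common value of $z_0,z_2,z_4$.

Every hard constraint contains an edge. It matters only when the walker is on that edge and both its bits are on. The table lists these encounters.
\[
\begin{array}{l|ll}
\text{Passage}&\text{Edge with both bits on}&\text{Requirement}\\\hline
e\text{-path},\ c=0&e_1e_2&z_3=0\\
e\text{-path},\ c=1&e_0e_1&z_2=0\\
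f\text{-path},\ c=0&f_1f_2&z_0=0\\
f\text{-path},\ c=1&f_0f_1&z_1=0\\
z\text{-path from }J_2,\ z\text{ changes }1\to0&z_3z_4&e_2=0\\
z\text{-path from }J_2,\ z\text{ changes }0\to1&z_2z_3&e_1=0
\end{array}
\]
In the last two rows $e_2=c$ and $e_1=1-c$. Hence the $e$-path is passable exactly when $z=1-c$, and the $f$-path exactly when $z=c$. The $z$-path is passable from $J_2$ to $J_1$ exactly when this changes $z$ from $1-c$ to $c$.

The optimal assignments with trace $cc$ thus form a forest. No path in it joins two distinct assignments with the walker on $e_0e_1$, and likewise for $f_0f_1$. Exactly one path takes the walker from $e_0e_1$ to $f_0f_1$. It visits $J_1,J_2,J_1,J_2$ and flips $v',u',v',u'$, which is four forward steps.

The walker appears or disappears on $e_0e_1$ when $e_0$ flips, and on $f_0f_1$ when $f_0$ flips. Between consecutive odd traces it therefore makes a closed walk in the forest, or follows this path in one direction. This proves item~1. For item~2, use the balanced assignments with $z=e_0$. Balance at $J_1$ turns $v'$ off, so the inner trace is $10$.
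\end{proof}

\section{The window gadget}

Fix a \emph{range} $R$ and integers $0<\ell_1<\ell_2\le R-\ell_1$. The \emph{window} $[\ell_1,\ell_2]$ will keep a given hub $r$ off while the number of turns lies in this interval, apart from a bounded margin.

Take a split. Its second branch is a counter of capacity $\ell_1$, the \emph{side counter}. Its first branch is a lane $u\,z_1z_2z_3z_4\,s_1$ with these additions.
\begin{itemize}
\item A new bit $\pi$ has edges to $z_1,z_2$ and a hard edge to $s_1$.
\item The edge $z_4s_1$ is replaced by an upper counter of capacity $R-\ell_1$. A new hub $g_1$ tests that its reading is at most $0$.
\item The edge $z_2z_3$ is replaced by a lower counter of capacity $R-\ell_1$. A new hub $g_2$ tests that its reading is at least $\ell_2$.
\item There are new bits $\bar g_1,\bar g_2$ and edges $g_1\bar g_1$, $g_2\bar g_2$.
\item There are three more guards, the hard constraints $\{r,s_1\}$, $\{r,z_4,\bar g_1\}$, and $\{r,z_3,\bar g_2\}$.
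\end{itemize}
We call the two counters on the lane the \emph{inner counters}. Before their substitution, the bits $z_1,\ldots,z_4,\pi$ contribute two, or one if $u$ and $s_1$ are both on. The relaxed window is therefore a pipe, by Observation~\ref{obs:sub}.

\begin{lemma}\label{lem:window}
Suppose an assignment is optimal for the relaxed window and satisfies the guards. If $r$ is on, then the upper inner counter reads at most $0$ or the lower inner counter reads at least $\ell_2$.
\end{lemma}
\begin{proof}
The bit $s_1$ is off. Before the substitution of the counters, the only neighbors of $z_4$ are $z_3$ and $s_1$. By Observation~\ref{obs:sub} and optimality, $z_3$ or $z_4$ is on. The corresponding $\bar g_i$ is off, so optimality turns $g_i$ on. Apply Lemma~\ref{lem:counter}.
\end{proof}

We use three kinds of states with trace $10$. In each, the side counter is in a rest state $\varphi$, and the inner counters have a common reading $\theta$. The \emph{local time} is $\varphi+\theta$.
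\begin{itemize}
\item In a \emph{free} state, the lane and its counters are at rest, and $\bar g_1,\bar g_2$ are on.
\item An \emph{early} state arises from a free state with $\theta=0$ by sliding from $\bar g_1$ to $g_1$.
\item A \emph{late} state arises from a free state with $\theta\ge\ell_2$ by sliding from $z_2$ to $\pi$, from $z_4$ to $z_3$, and from $\bar g_2$ to $g_2$. The lower counter follows the traces $10,00,01$.
\end{itemize}
While $r$ is off, we can pass between these states and a free window can turn through either branch. An early or late window satisfies all guards with $r$ on. It continues to do so during turns through its second branch, since these leave the interior of the first branch unchanged and keep $s_1$ off.

\section{The construction from $H$-words}\label{sec:construction}

Let the given words have length $L\ge2$, and let $H$ have $\rho$ letters. From now on $O(1)$ denotes a bound that depends on no parameter of the construction. Fix an integer $\delta$ larger than all such bounds in Section~\ref{sec:backward}, and put $\mu=20\delta$.

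\paragraph{Codes.}
At an odd position, encode the letters by $\rho\mu,2\rho\mu,\ldots,\rho^2\mu$, giving the target letter the last code. At an even position, encode them by $0,\mu,\ldots,(\rho-1)\mu$, giving the start letter code $0$. Let $K_i$ be the largest code at position $i$, and put $K=\rho^2\mu$. We add a dummy even position $0$ with the single code $0$ and $K_0=0$.

\paragraph{Checks.}
A \emph{check} is a pair $(i,j)$ with $i$ odd and either $j=0$ or $j$ an adjacent position of the word. For $j\neq0$, let $\Delta_{ij}$ consist of the code at $i$ minus the code at $j$, over all pairs of letters that form an arc in the required order. Let $\Delta_{i0}$ be the set of codes at $i$.

Suppose there are $m$ checks. Let $U$ be the least power of two that is at least $10K(m+1)$, and put $D=16U$. Give the checks distinct centers $T_{ij}$ from $6U+10K,\ldots,6U+10mK$. For the check $(i,j)$, give position $i$ the window $[T_{ij}-\delta,T_{ij}+\delta]$. Give position $j$ one window for each maximal interval of
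\[
\{\tau\in[T_{ij}-2K,T_{ij}+2K]:\ \tau\text{ has distance at least }2\delta\text{ from }T_{ij}+\Delta_{ij}\}.
\]
All windows lie in $[6U,7U]$. A window of position $i$ has range $D-K_i$. Its hub is $r_1$ for odd $i$ and $r_0$ for even $i$. These two bits are shared by all windows and joined by an edge.

\paragraph{Letter gadgets.}
For each position $i\ge1$ take a split. Its first branch consists of the windows of $i$ in series. Its second branch is a counter of capacity $K_i$, the \emph{offset counter}. Replace its edge $s_0v$ by a \emph{time counter} of capacity $D$, whose hub is the bit $s_2$ of the same split. For odd $i$ the hub tests that the reading is at most $2U$. For even $i$ it tests that the reading is at least $9U$.

\paragraph{The switch.}
The \emph{main pipe} has the odd letter gadgets, the even letter gadgets, and the windows of position $0$ in series, in this order. It also contains the edge $r_0r_1$. In its \emph{initial state}, all readings are zero and all windows are early. In its \emph{final state}, all readings equal the capacities and all windows are late. In both, $r_1$ is on, $r_0$ is off, and the lanes and splits outside the windows' first branches are at rest.

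From the initial state the main pipe can turn through the first branch of every letter gadget and the second branch of every window. Thus for each trace some optimal assignment of the relaxed main pipe satisfies all guards. It follows that the main pipe is a pipe, and that its optimal assignments are optimal for the relaxed version. In particular, $r_0$ or $r_1$ is always on.

Write $D=2^{k-1}$. Take $k$ doublers and substitute each for the inner edge of the previous one. Substitute the main pipe for the last inner edge. Finally, join a new bit $p$ to the outermost head and a new bit $q$ to the outermost tail by edges. In a ground state the outermost trace is not $11$, because that trace scores one less than the others. If $p$ is off the trace is $01$, and if $q$ is off it is $10$.

The start has $p$ off, $q$ on, all doublers at rest, and the main pipe in its initial state. The goal has $p$ on, $q$ off, all doublers at rest, and the main pipe in its final state. Both are ground states, whatever the answer to the instance. The network has $O(L^2)$ bits and constraints.

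\section{From a sequence of words to an open switch}

\begin{lemma}\label{lem:forward}
If the instance is positive, the switch is open.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:doubler}, the two forward steps $01,00,10$ of the outermost trace can be made while the last inner edge makes $D$ forward turns. We can move back and forth along this sequence. It therefore suffices to take the main pipe from its initial to its final state by turns, with the net number $t$ of forward turns staying in $[0,D]$ and ending at $D$.

Letter gadgets turn through their first branch except during their own transfers. If $o_i$ is the reading of the offset counter of $i$, with $o_0=0$, then each window of $i$ has local time $t-o_i$. Early and late windows turn through their second branch. An early window has room for all local times in $[0,\ell_1]$. A late window with $\theta=\ell_2$ has room for all local times in $[\ell_2,\ell_1+\ell_2]$, which includes $[7U,12U]$.

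\emph{Writing.} At $t=U$ with all windows early, transfers in an odd letter gadget can give its offset any value in $[0,K_i]$. The time counter reads $U$ or $U+1$ while $s_2$ is on, so its test passes. In the same way we can set the even offsets at $t=10U$ when all windows are late with $\theta=\ell_2$.

\emph{Crossing.} Suppose the offsets encode an $H$-word. We move from $t=U$ with early windows to $t=10U$ with late ones. Call a window \emph{busy} if its local time lies in $[\ell_1,\ell_2]$.

Windows with different hubs are never busy together. Indeed, the centers are too far apart for windows of different checks to be busy together. If the odd window of the check $(i,j)$ is busy, then $t-o_j$ is within $\delta$ of $T_{ij}+o_i-o_j$. Since $o_i-o_j\in\Delta_{ij}$, no window of $j$ in this check is busy.

At each integer time, slide along $r_0r_1$ if necessary, so that the hub that is on has no busy window. Make the busy windows free. A window at local time $\ell_1$ makes $\ell_1$ transfers, after which $\theta=\ell_1$ and $\varphi=0$. During a transfer, every other gadget makes a turn and undoes it, with free windows using their first branch. A window at local time $\ell_2$ then becomes late. Advance to $t+1$, again turning free windows through their first branch. Every window that is not busy is early or late, so all guards are satisfied. Reversing these moves gives a crossing from $10U$ to $U$.

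\emph{The whole sequence.} Advance to $t=U$ and write the odd letters of the start word. Its even letters already have their code $0$. Follow the sequence of words, writing odd letters at $U$ and even letters at $10U$. When the target word is reached, every odd offset is at capacity. Go to $10U$ and raise the even offsets to capacity. Advance to $11U$.

Now make the windows of the hub that is off free, transfer until their inner counters are full, and make them late again. Slide along $r_0r_1$ and do the same for the other windows. Each side counter then reads $\ell_1-5U\ge0$. Another $5U$ turns fill every counter. Return to $r_1$ if necessary. This is the final state.
\end{proof}

\section{From a sequence of moves to a sequence of words}\label{sec:backward}

Fix any sequence of moves from a ground state with $p$ off to one with $q$ off. We make no assumption about its first state. At each moment, the \emph{flow} of a pipe is the number of steps $11\to01$ that its trace has made so far, minus the number of reverse steps. Write $t$ for the flow of the main pipe.

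The outermost trace goes from $01$ to $10$ and avoids $11$. It makes two net forward steps, so Lemma~\ref{lem:doubler} shows that $t$ goes from $0$ to $D$. It changes by at most one per move.

Let $o_i$ be the flow of the offset counter of $i$, with $o_0=0$. For a window of $i$, let $\theta$ and $\varphi$ be the flows of its first and second branches.

\begin{lemma}\label{lem:flows}
At every moment $t=o_i+\varphi+\theta+O(1)$. Up to $O(1)$, the time counter reads $t$, the offset counter reads $o_i$, the side counter reads $\varphi$, and both inner counters read $\theta$.
\end{lemma}
\begin{proof}
All our states are ground states of the relaxed network, and we argue there. Let $W$ be a set of interior bits of the main pipe, and let $N(W)$ be its outside neighbors. Let $\Phi_W$ count the on bits of $W$ minus the violated edges inside $W$. The values of $\Phi_W$ in two ground states differ by at most $|N(W)|$. Otherwise we could improve one state by copying the other on $W$ and turning off $N(W)$.

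A flip in $W$ changes the status of exactly one edge, and this edge is not hard. If the edge lies inside $W$, then $\Phi_W$ stays fixed. If it leaves $W$, then $\Phi_W$ changes by one, and the flip is counted in the flow of that edge directed out of $W$. Hence the total flow of the edges leaving $W$ is at most $|N(W)|$ in absolute value.

Reversing an edge or a pipe negates its flow up to an error of one. Also, a flip of the tail of a pipe changes the status of one of the pipe's edges exactly when the head is on. So the flow of a pipe is the total flow of its edges directed away from its tail. The tail and head of each of our pipes have $O(1)$ neighbors in it.

Take $W$ to be the part of a lane between two of its edges, including the substituted pipes and any bit $\pi$ attached there. This shows that all pipes in series on a lane have its flow, up to $O(1)$. The error does not depend on the length of the lane. Taking $W$ to be a split's triangle shows that the flows of its branches add up to the flow of $s_0v$, and to the flow of the split, up to $O(1)$. This proves the equation for $t$.

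In a counter, take $W=\{x_1,\ldots,x_N\}$. Then $\Phi_W=h$, and $x_0x_1$ is the only edge leaving $W$ that is not hard. The reading has therefore \emph{changed} by the flow of the counter, up to $O(1)$.

It remains to show that all readings start at $O(1)$. Each time counter has capacity $D$ and final flow $D+O(1)$, which forces this. The capacities of the offset counter, the side counter, and either inner counter add up to
\[
K_i+\ell_1+(D-K_i-\ell_1)=D.
\]
Their final flows also add up to $D+O(1)$, and no flow exceeds its capacity by more than $O(1)$. Each of these counters therefore runs through its whole range, up to $O(1)$.
\end{proof}

\begin{lemma}\label{lem:backward}
If the instance is negative, the switch is closed.
\end{lemma}
\begin{proof}
Suppose a sequence as above exists. We show that the instance is positive.

\emph{Windows.} By Lemmas~\ref{lem:window} and~\ref{lem:flows}, if the hub of a window of $i$ is on, then
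\begin{equation}\label{eq:window}
t-o_i\le\ell_1+O(1)\qquad\text{or}\qquad t-o_i\ge\ell_2-O(1).
\end{equation}
Moreover, $-\delta\le o_i\le K_i+\delta$ throughout, and at the end $o_i$ is within $\delta$ of $K_i$.

\emph{Crossings.} The flow $o_i$ changes only while the bit $s_2$ of its letter gadget is on. By the tests on the time counters, odd offsets change only while $t<3U$, and even offsets only while $t>8U$. A \emph{crossing} is a part of the sequence that leads from one of the values $3U,8U$ to the other and stays between them. All offsets are constant during a crossing.

Take a check $(i,j)$ and a moment of the crossing with $t=T_{ij}+o_i$. By~\eqref{eq:window}, $r_1$ is off. Thus $r_0$ is on. Applying~\eqref{eq:window} to the windows of $j$ shows that $o_i-o_j$ is within $3\delta$ of $\Delta_{ij}$.

For $j=0$, this puts $o_i$ within $3\delta$ of a code $a$. For $j\ne0$, it puts $o_i-o_j$ within $3\delta$ of $a'-a''$, where $a',a''$ encode an allowed pair at $i,j$. Hence
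\[
|a-a'|\le|o_j-a''|+6\delta\le(\rho-1)\mu+7\delta<\rho\mu .
\]
So $a=a'$, and $o_j$ is within $6\delta$ of $a''$. Since codes are at least $20\delta$ apart, rounding the offsets to the nearest codes gives an $H$-word.

\emph{The sequence of words.} Crossings alternate in direction, and the first and last go upward. Between two consecutive crossings, only odd offsets or only even offsets change. The first crossing has all even offsets zero, so its word has the even letters of the start word. The last has the final odd offsets, so its word has the odd letters of the target word. Two $H$-words that agree at all odd positions, or at all even positions, are connected by changing the remaining letters one at a time. Thus the start word reaches the target word.
\end{proof}

\section{The tree decomposition}\label{sec:width}

For each gadget we give bags of size at most four. One of them contains its tail, its head, and its hub, if it has one. We attach it to any bag that contains these bits.

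\paragraph{Counters.}
With hub $g$, use the path of bags $\{a_{j-1},x_{j-1},x_j,g\}$, $\{a_{j-1},a_j,x_j,g\}$ for $j=1,\ldots,N$. Attach $\{a_{j-1},a_j,x_j,y_j\}$ to the second bag of each pair. Omit $a_N$.

\paragraph{Lanes and splits.}
For a path $v_0\ldots v_m$ with hub $r$, use the bags $\{v_0,v_i,v_{i+1},r\}$ in order. A gadget substituted for $v_iv_{i+1}$ attaches at the corresponding bag. For a split use the path
\[
\{u,v,s_1,r\},\qquad\{u,v,s_1,s_2\},\qquad\{v,s_0,s_1,s_2\}.
\]
The first branch attaches at the first bag and the second branch at the second. A time counter, whose hub is $s_2$, attaches at the third.

\paragraph{Windows.}
For the first branch use the path of bags
\[
\{s_1,r,u,z_1\},\quad\{s_1,r,z_1,z_2\},\quad\{s_1,r,z_2,z_3\},\quad\{s_1,r,z_3,z_4\}.
\]
Attach $\{s_1,z_1,z_2,\pi\}$ to the second. Attach $\{z_2,z_3,r,g_2\}$ to the third, and attach the lower counter and $\{z_3,r,g_2,\bar g_2\}$ to this new bag. Attach $\{z_4,s_1,r,g_1\}$ to the fourth, followed in the same way by the upper counter and $\{z_4,r,g_1,\bar g_1\}$.

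\paragraph{The main pipe.}
Let $u,v$ be its tail and head. Choose a bit $x$ of its lane that separates the odd letter gadgets from the remaining gadgets. Use adjacent bags $\{u,x,v,r_1\}$ and $\{x,v,r_0,r_1\}$. Attach the path from $u$ to $x$ to the first, with hub $r_1$. Attach the path from $x$ to $v$ to the second, with hub $r_0$.

\paragraph{Doublers.}
Take the following triples in order and add $v'$ to each:
\[
z_4e_2z_3,\quad e_2z_3e_1,\quad z_3e_1z_2,\quad e_1z_2e_0,\quad z_2e_0f_0,\quad
z_2f_0z_1,\quad f_0z_1f_1,\quad z_1f_1z_0,\quad f_1z_0f_2 .
\]
End with $\{z_0,f_2,u',v'\}$, where the next pipe attaches. The fifth bag contains the tail and head. For the outermost doubler, attach $\{p,q,e_0,f_0\}$ there.

Every constraint lies in a listed bag, and the bags containing any bit are connected. With Lemmas~\ref{lem:forward} and~\ref{lem:backward}, this proves Lemma~\ref{lem:base}.

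\section{Raising the barrier}\label{sec:amplify}

\subsection{From a network to a graph}

We first remove the constraints on three bits $x_1,x_2,x_3$. Replace an OR constraint by a new bit with edges to all three. Replace each copy of an AND constraint by a triangle on new bits $y_1,y_2,y_3$ with edges $x_iy_i$. In both cases the best contribution of the new bits is one if the old constraint is satisfied and zero otherwise.

The single new bit must be on if no $x_i$ is on, is free if exactly one is on, and must be off otherwise. The triangle is optimal with one or two of its bits on, all chosen where $x_i$ is off. If every $x_i$ is on, it is optimal with at most one bit on. In both gadgets the optimal choices are connected by flips, and two assignments of the $x_i$ that differ in one bit have a common optimal choice. The replacement therefore preserves connectivity of ground states. The width stays at most three: for the triangle, start from $\{x_1,x_2,x_3\}$ and successively add $y_i$ and remove $x_i$.

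Now all constraints are edges. Form a graph $F$ whose vertices include the bits. Replace each copy of an edge $uv$ by a new path $u\,z_1z_2z_3z_4\,v$. Add a new triangle $b_1b_2b_3$ and the three \emph{legs} $z_ib_i$. Let $F^-$ be $F$ without its legs. The bags
\[
\{u,v,z_1,z_4\},\ \{z_1,z_2,z_3,z_4\},\ \{z_1,z_2,z_3,b_1\},\ \{z_2,z_3,b_1,b_2\},\ \{z_3,b_1,b_2,b_3\}
\]
show that the width remains at most three.

\begin{lemma}\label{lem:graph}
The graph $F$ has the following properties.
\begin{enumerate}
\item $\alpha(F)=\alpha(F^-)$. The maximum independent sets of $F$ restrict to exactly the ground states. Two are connected by slides if and only if their ground states are connected by moves.
\item If no leg has both ends in the union of two maximum independent sets $S,S'$ of $F$, then slides connect $S$ to $S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The interior of a path holds two tokens, or one if both ends are occupied. Some $z_i$ with $i\le3$ is always empty, so the triangle holds one token in both graphs. This gives the first two assertions. A slide changes at most one bit, since the bits are nonadjacent in $F$.

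Conversely, for fixed ends the largest placements on a path are connected by slides. Suppose a move turns on a bit $u$. Exactly one of its edges has its other end on, and the path of that edge has a token next to $u$. Shift the tokens on the other paths at $u$ away from $u$, and slide this token onto $u$. During any one slide, some $z_i$ with $i\le3$ on each path is empty both before and after. Move the triangle token to $b_i$ first. Thus moves lift to slides in $F$.

For item~2, each triangle has a token of $S$ on some $b_i$, so $z_i\notin S\cup S'$. The symmetric difference thus contains no whole path, no leg, and no triangle. It induces a forest, which has no isolated vertex because the sets are maximum. As in~\cite{kaminski}, take a leaf. If it lies in $S'$, slide its neighbor in $S$ onto it, and otherwise do the same in $S'$. The symmetric difference shrinks and still induces a forest. Repeat.
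\end{proof}

\subsection{Nesting switches}

A \emph{graph switch} is a graph with vertices $p,q$ and maximum independent sets $I,J$ such that $p\notin I$ and $q\notin J$. It is \emph{open} if slides connect $I$ to $J$. It is \emph{$j$-closed} if the barrier between any maximum independent set avoiding $p$ and any maximum independent set avoiding $q$ exceeds $j$. The single edge $pq$ is a graph switch $G_0$ that is both open and $0$-closed.

Given a graph switch $G_j$, construct $G_{j+1}$ from $F^-$ as follows. For each leg $zb$, add \emph{three} copies of $G_j$. In each copy, join $p$ to $z$ and $q$ to $b$. The distinguished vertices of $G_{j+1}$ are the bits $p,q$ of the network.

Every maximum independent set of $F$ extends to $G_{j+1}$. Use $J$ in the copies of a leg if $b$ is occupied, and $I$ otherwise. Since $\alpha(F)=\alpha(F^-)$, the extension is maximum. It follows that the deficiency of any independent set of $G_{j+1}$ is the sum of its deficiencies in $F^-$ and in the copies. Extending the start and goal of the network in this way gives the two sets of $G_{j+1}$.

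\begin{lemma}\label{lem:nest}
If the network switch and $G_j$ are open, then $G_{j+1}$ is open. If the network switch is closed and $G_j$ is $j$-closed, then $G_{j+1}$ is $(j+1)$-closed.
\end{lemma}
\begin{proof}
For the first claim, follow the slides in $F$ given by Lemma~\ref{lem:graph}. None uses a leg, since otherwise keeping both ends would give a larger independent set of $F^-$. Thus both ends of a leg are empty just before a token enters either. At that moment, throw its copies as needed. At the end, adjust the copies of legs with two empty ends to match the goal.

For the second claim, suppose a sequence of deficiency at most $j+1$ joins a maximum independent set avoiding $p$ to one avoiding $q$. Call a moment \emph{critical} if it is the first, the last, or one at which some copy has deficiency $j+1$. At a critical moment, $F^-$ and all copies but at most one have deficiency zero. No maximum independent set of $G_j$ avoids both $p$ and $q$, so no leg has both ends occupied. The tokens on $F^-$ therefore form a maximum independent set of $F$.

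Let $S,S'$ be these sets at two consecutive critical moments. Suppose a leg $zb$ has both ends in $S\cup S'$. Then one set contains $z$ and the other contains $b$. At least one of the three copies of this leg has deficiency zero at both moments. In between, its deficiency is at most $j$. It avoids $p$ at one moment and $q$ at the other, contrary to $G_j$ being $j$-closed.

By Lemma~\ref{lem:graph}, slides in $F$ connect $S$ to $S'$. Applying this to all consecutive critical moments connects a ground state with $p$ off to one with $q$ off. This contradicts the assumption on the network.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Start with Lemma~\ref{lem:base} and output $G_b$ with its two sets. By Lemma~\ref{lem:nest}, their barrier is one in a positive instance and greater than $b$ in a negative one. Attach each copy through a bag $\{z,b_i,p,q\}$, where $zb_i$ is its leg and $p,q$ belong to the copy. By induction the width is at most three. The size and construction time are $L^{O(b)}$.
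\end{proof}

\section{The algorithm}

Put $k=w+1$ and $m=\lceil n^{1/d}\rceil$. We may assume that the decomposition tree has at most $n$ nodes and that $d\le n$.

\paragraph{Pieces.}
We mark tree nodes in $d$ rounds. After each round, every component of unmarked nodes will have at most two marked neighbors. In a component $T'$, mark at most $m$ nodes so that each remaining component has fewer than $|T'|/m$ nodes. To do so, root $T'$ and repeatedly cut off a lowest subtree with at least that many nodes, marking its root. Then take the smallest subtree containing these nodes and the old marked neighbors of $T'$, and mark its branch nodes. There are at most $m$ of them, and marking them restores the invariant. After $d$ rounds every node is marked.

The \emph{piece} $P$ of a component consists of the vertices that occur only in its bags. Its set $\partial P$ of outside neighbors has size at most $2k$. In the next round, $P$ divides into a set $Z$ of at most $2mk$ vertices in newly marked bags and smaller pieces $P_1,P_2,\ldots$. These are pairwise nonadjacent, and $\partial P_i\subseteq Z\cup\partial P$. The \emph{level} of $P$ is the number of rounds remaining. The whole graph is a piece of level $d$.

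If $S$ has deficiency at most $\gamma$ in $G$, then $S\cap P$ has deficiency at most $\gamma+2k$ in $G[P]$. Otherwise we could delete $S\cap\partial P$, replace $S\cap P$ by a maximum independent set of $G[P]$, and exceed $\alpha(G)$.

\paragraph{The tables.}
Fix an integer $\gamma$ at least the deficiencies of $I$ and $J$, and put $B=\gamma+4k+1$. Call an independent set of a level-$\ell$ piece $P$ \emph{accessible} if its barrier to $I\cap P$ in $G[P]$ is at most $\ell B$. For some sets $X\subseteq\partial P$ we compute an accessible set $A(P,X)$ with no neighbor in $X$. We also \emph{accept} or reject $P$, and accept only if $J\cap P$ is accessible.

Suppose this has been done for the pieces $P_i$. For an independent set $Y\subseteq Z\cup\partial P$, let
\[
C(Y)=(Y\cap Z)\cup\bigcup_i A(P_i,Y\cap\partial P_i).
\]
Call $Y$ \emph{good} if all these entries exist and $C(Y)$ has deficiency at most $\gamma+2k$ in $G[P]$. Join good sets that differ in one vertex. Search this auxiliary graph from $I\cap(Z\cup\partial P)$, if that set is good. Let $A(P,X)$ be a largest $C(Y)$ among the reached sets with $Y\cap\partial P=X$. Accept $P$ if all $P_i$ are accepted and $J\cap(Z\cup\partial P)$ is reached. At level one there are no smaller pieces, and the same definitions apply.

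\begin{lemma}\label{lem:sound}
Every computed entry is accessible. If $P$ is accepted, then $J\cap P$ is accessible.
\end{lemma}
\begin{proof}
Use induction on the level $\ell$. An \emph{assembly} for $Y$ is the union of $Y\cap Z$ with one accessible set of each $P_i$ having no neighbor in $Y$. The sets $I\cap P$ and $C(Y)$ are assemblies, and so is $J\cap P$ if all $P_i$ are accepted. It suffices to connect, with deficiency at most $\ell B$, two assemblies of deficiency at most $\gamma+2k$ whose sets $Y,Y'$ differ in at most one vertex.

Remove the vertex in which $Y$ and $Y'$ differ, if it is occupied. Change the pieces one at a time, starting with those that gain vertices. Between changes the deficiency is at most $\gamma+2k+1$. To change $P_i$, remove the at most $2k$ tokens on its boundary. Go from its old set to $I\cap P_i$ and on to its new set, and restore the boundary. The piece loses at most $(\ell-1)B$ further tokens along the way. The deficiency thus never exceeds $\gamma+4k+1+(\ell-1)B=\ell B$. Finally, add the differing vertex if needed.
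\end{proof}

\begin{lemma}\label{lem:complete}
If $\beta(I,J)\le\gamma$, then every piece is accepted.
\end{lemma}
\begin{proof}
Fix a sequence from $I$ to $J$ with deficiency at most $\gamma$. We show by induction that $P$ is accepted and that, for each set $S$ in the sequence, $A(P,S\cap\partial P)$ exists and has size at least $|S\cap P|$. For $Y=S\cap(Z\cup\partial P)$, the induction hypothesis gives $|C(Y)|\ge|S\cap P|$. Hence $Y$ is good. Consecutive such sets are equal or adjacent, so the search reaches all of them. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Return the least $\gamma$ for which the whole graph is accepted. Lemma~\ref{lem:complete} gives $\gamma\le\beta(I,J)$, and Lemma~\ref{lem:sound} gives $\beta(I,J)\le d(\gamma+4w+5)$. There are at most $n+1$ values of $\gamma$ and $nd$ pieces. Each auxiliary graph has at most $2^{2mk+2k}$ vertices. The numbers $\alpha(G[P])$ are computed by dynamic programming in time $2^{O(w)}n^{O(1)}$.
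\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For fixed $w$ a decomposition can be found in linear time~\cite{bodlaender}. Barrier zero is trivial to recognize. Otherwise Theorem~\ref{thm:alg} gives a $d(4w+6)$-approximation. Take $d=\lfloor b/(4w+6)\rfloor$ for the first upper bound. For the second take $d=\lceil\log n/\log\log n\rceil$, so that $n^{1/d}\le\log n$.

Reduce 3-SAT with $N$ variables to reachability of $H$-words in polynomial time. For an absolute constant $c$, the graph $G_b$ then has at most $N^{cb}$ vertices. A $b$-approximation on it decides the formula. Running time $2^{n^{1/(2cb)}}n^{O(1)}$ would thus solve 3-SAT in time $2^{O(\sqrt N)}$, contrary to ETH.

For polynomial time, take $b=\lfloor\sqrt N/(c\log_2N)\rfloor$. Pad $G_b$ with isolated vertices, placed in both sets, to $n=2^{\lceil\sqrt N\rceil}$ vertices. The barrier does not change, and $b=\Theta(\log n/\log\log n)$. A polynomial-time $b$-approximation would again solve 3-SAT in time $2^{O(\sqrt N)}$.
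\end{proof}

\section{Conclusion and open problems}

At treewidth two the barrier can be computed exactly. At treewidth three it has no constant-factor approximation in polynomial time unless $\mathrm{P}=\mathrm{PSPACE}$, and under ETH its approximability is the same as at every larger fixed width.

Two gaps remain. Our algorithm approximates the distance below $\alpha(G)$, so it says little when $I$ and $J$ are far from maximum. For such sets, is the best additive error in polynomial time of order $\log n$ or $\log n/\log\log n$? Also, our bounds are tight for each fixed $w$, but we have not determined how they must depend on $w$.

\section*{Use of AI}
An AI model produced the results and the text. The proofs have not been checked by computer.

\end{document}
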